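# A Block Renormalization Group for Gapless Interacting Systems in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a real-space block renormalization group for interacting lattice systems whose blocks obey the $1/L^2$ gap law of the tight-binding model. States are retained according to the number of excited sub-blocks they contain. On a lattice of side $N$ in any dimension $d$, we prove that all levels below $E$ are reproduced within $\varepsilon/N^2$ by keeping $\exp O\big((N^2E)^{d/(d+2)}\big)\,(N/\varepsilon)^{O(1)}$ states per block, provided the block degeneracy is bounded. The exponent $d/(d+2)$ is optimal. No conservation law, translation invariance or weak coupling is assumed. We apply the method to disordered Fermi and Bose lattice gases with repulsive interactions.

## 1. Introduction

Wilson's solution of the Kondo problem [1] suggested that a lattice Hamiltonian could be solved by repeatedly joining blocks and discarding their high-energy states. This prescription fails even for one particle in a box. White and Noack [2] traced the failure to the boundary conditions of the isolated block, and their analysis led to the Density Matrix Renormalization Group [3].

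Martín-Delgado, Rodriguez-Laguna and Sierra [4] proposed a remedy that needs no density matrix, the Correlated Block Renormalization Group (CBRG). It starts from blocks with free ends and renormalizes the operators that join them. For one particle in one and two dimensions they recovered the $1/N^2$ law of the low-lying levels numerically, with quoted errors in the amplitudes between 0.6% and 16%. They gave no general error bound, and they left interacting systems as an open problem.

The one-particle problem is now well understood, even with strong disorder [5, 6]. Rigorous many-body methods are much more restricted.

- The rigorous RG of Arad, Landau, Vazirani and Vidick [7] treats chains. In the gapless case it takes time $N^{O(\log N)}$ and assumes that a window of *constant* width contains polynomially many levels. The many-fermion tight-binding chain violates this assumption, since such a window contains $\exp\Omega(N^{2/3})$ levels.
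- In two dimensions, Abrahamsen [9] used the area law of [8] to compute ground spaces of frustration-free systems in time $\exp(N^{1+o(1)})$, times a power of the degeneracy. This requires a gap bounded below uniformly in the block size.
- Garratt and Abanin [10] bound the entanglement of low-energy states, including gapless ones, by counting low-lying levels.
- With $n$ conserved particles, exact diagonalization costs $N^{O(n)}$.

In this paper we carry the program of [4] over to interacting systems in every dimension, with a proof of convergence. We retain Kadanoff blocks and the use of isolated blocks, and we change the truncation rule: we keep the states in which few sub-blocks, counted over all length scales, are excited. We call this the Excited-Block RG (EBRG).

The method applies whenever a block of side $\ell$ has a gap of order at least $1/\ell^2$ above a bounded number of states. This is the natural borderline, since gapless frustration-free systems cannot have a gap that closes more slowly [11–13]. All levels of order $1/N^2$ are then obtained in time polynomial in $N$ and in the inverse accuracy. To our knowledge no polynomial-time method was known for this class. For $n$ repulsive particles the cost is $2^{O(n)}(N/\varepsilon)^{O(1)}$, where the power of $N$ does not depend on $n$.

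Several ingredients have precedents. Frustration-free ground spaces were built by merging blocks in [14]. For fermions our basis is related to Yserentant's sparse-grid approximation of electronic wave functions [15], and we count states as in wavelet tree approximation [16]. Lemma 1 is a many-body form of the IMS localization formula [17], close to the squaring arguments of [11, 18]. The induction over scales uses the distinction between small and large polymers of Brydges and Yau [19].

Section 2 defines the method and derives its error bounds from one estimate, Theorem 1. Section 3 proves that estimate. Section 4 treats interacting tight-binding models, and Section 5 contains the conclusions.

## 2. The EBRG Method

We work on $\Lambda=\{1,\dots,N\}^d$, where $N$ is a power of 2, and measure distances in the maximum norm. Each site carries a spin or finitely many fermion modes. The Hamiltonian is

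$$H=\sum_{x\in\Lambda}h_x,\qquad 0\le h_x\le 1, \tag{2.1}$$

where $h_x$ acts on the sites of $(x+\{0,1\}^d)\cap\Lambda$. Any finite range can be reduced to this case by grouping sites. For fermions, the $h_x$ and the projectors below are even operators, so that operators on disjoint sets of sites commute. We write $H_X=\sum_{x\in X}h_x$, and denote the levels of $H$ by $E_0\le E_1\le\dots$, counted with multiplicity.

A *block* is a dyadic cube of $\Lambda$. A block of side $\ell\ge2$ is made of $2^d$ *children* of side $\ell/2$. To every block $B$ we attach a subspace $G_B$ of its Hilbert space, and we let $Q_B$ be the projector onto the orthogonal complement of $G_B$. For a single site, $G_B$ is the whole space. Our assumptions are, for some $g$ and some $0<\gamma\le1$,

$$G_B\subset\bigotimes_{B'\text{ child of }B}G_{B'},\qquad \dim G_B\le g, \tag{2.2}$$

$$H_B\ \ge\ \frac{\gamma}{\ell^{2}}\,Q_B\qquad\text{for every block } B \text{ of side }\ell. \tag{2.3}$$

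For a frustration-free system one takes $G_B$ to be the ground space of the isolated block. The inclusion in (2.2) is then automatic, and (2.3) follows from the $1/\ell^2$ gap law. Frustration-freeness is not required, however. The assumptions survive the addition of arbitrary positive local terms, up to the rescaling needed for (2.1).

By (2.2) we have $Q_{B'}\le Q_B$ whenever $B'\subset B$, so all the $Q_B$ commute. We call $B$ *excited* when $Q_B=1$. The number of excited blocks inside $B$ is

$$\mathcal N_B=\sum_{B'\subset B}Q_{B'}=Q_B+\sum_{B'\text{ child of }B}\mathcal N_{B'},\qquad \mathcal N=\mathcal N_\Lambda. \tag{2.4}$$

**The truncation.** Fix an integer $\nu\ge0$. On each block we keep the space $\mathcal V_B(\nu)$ on which $\mathcal N_B\le\nu$. By (2.4) it lies in the tensor product of the spaces kept on the children. The $2^d$ children thus play the role of the superblock of [4], and $\mathcal N_B$ replaces the superblock Hamiltonian as the operator to be diagonalized.

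This diagonalization is simple. One has $Q_B=1$ whenever a child is excited, so it only remains to split $\bigotimes G_{B'}$ into $G_B$ and its complement. Let $T_B$ be the matrix whose columns are the retained states.

The Hamiltonian is a sum of $O(N^d)$ tensor products of one-site matrices. For fermions we use a Jordan–Wigner ordering in which every block is an interval. Each product $O$ is renormalized by

$$O_B=T_B^\dagger\Big(\bigotimes_{B'\text{ child of }B}O_{B'}\Big)T_B. \tag{2.5}$$

This includes the analogues of the block, boundary and interaction operators of the CBRG. Because the retained spaces are nested, the last step gives exactly the compression $H^{RG}$ of $H$ to $\mathcal V_\Lambda(\nu)$.

**The number of states.** For every block,

$$\dim\mathcal V_B(\nu)\le m:=(2g)^{2^d\nu+1}. \tag{2.6}$$

Indeed, the excited blocks in $B$ form a rooted tree. A tree with $k$ nodes is specified by listing which children of each node are excited, so there are at most $2^{2^dk}$ such trees. The maximal unexcited blocks tile $B$, and there are $1+(2^d-1)k$ of them. The joint eigenspace belonging to the tree lies in the tensor product of their spaces $G$, so its dimension is at most $g^{1+(2^d-1)k}$. Summing over $k\le\nu$ gives (2.6).

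Constructing $H^{RG}$ therefore takes $N^{2d}m^{O(1)}$ arithmetic operations. One then diagonalizes a matrix of size at most $m$.

**The error bounds.** For $E>0$, let $\mathcal L(E)$ be the span of the eigenstates of $H$ with energy at most $E$, and put

$$\sigma=1+(N^2E)^{d/(d+2)}. \tag{2.7}$$

**Theorem 1.** *There are constants $c,C>0$, depending only on $d$, such that every normalized $\psi\in\mathcal L(E)$ satisfies*

$$\langle\psi|e^{c\gamma\mathcal N}|\psi\rangle\le e^{C\sigma}. \tag{2.8}$$

The proof is given in Section 3. Let $\Pi_\nu$ be the projector onto $\mathcal V_\Lambda(\nu)$. Markov's inequality turns (2.8) into

$$\|(1-\Pi_\nu)\psi\|^2\le\eta_\nu^2\,\|\psi\|^2\quad\text{for }\psi\in\mathcal L(E),\qquad \eta_\nu^2=e^{C\sigma-c\gamma\nu}. \tag{2.9}$$

Our main result follows.

**Theorem 2.** *There is a constant $C'$, depending only on $d$, with the following property. If $0<\varepsilon\le\frac12$ and*

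$$\nu\ge\frac{C'}{\gamma}\Big(\sigma+\ln\frac N\varepsilon\Big), \tag{2.10}$$

*then every level $E_k\le E$ satisfies*

$$E_k\le E_k^{RG}\le E_k+\frac{\varepsilon}{N^2}. \tag{2.11}$$

*For fixed $d$, $g$ and $\gamma$, the number of states kept and the total cost are $e^{O(\sigma)}(N/\varepsilon)^{O(1)}$.*

*Proof.* The lower bound is the variational principle. Choose $C'$ so that (2.10) implies $\eta^2:=\eta_\nu^2\le\varepsilon/(4N^{d+2})$.

Let $\mathcal L_k$ be spanned by the eigenstates numbered $0,\dots,k$, and let $D=H-E_k$. Then $\|D\|\le N^d$, the operator $D$ preserves $\mathcal L_k$, and $D\le0$ on $\mathcal L_k$. For a normalized $\psi\in\mathcal L_k$ put $\xi=(1-\Pi_\nu)\psi$. Applying (2.9) to both $\psi$ and $D\psi$, we find

$$\langle\Pi_\nu\psi|D|\Pi_\nu\psi\rangle=\langle\psi|D|\psi\rangle-2\,\mathrm{Re}\langle\xi|(1-\Pi_\nu)D\psi\rangle+\langle\xi|D|\xi\rangle\le3N^d\eta^2 .$$

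Since $\|\Pi_\nu\psi\|^2\ge\frac34$, the space $\Pi_\nu\mathcal L_k$ has dimension $k+1$. The Rayleigh quotient of $H$ on it is at most $E_k+4N^d\eta^2$. The min–max principle gives (2.11), and (2.6) gives the cost. ∎

With $\varepsilon=1/N$ and $E=O(1/N^2)$, the method thus reproduces both the exponent and the amplitudes of the finite-size spectrum as $N\to\infty$, in polynomial time. The same proof applies within any symmetry sector preserved by $H$ and by the $Q_B$.

The CBRG ends with a matrix whose size does not depend on $N$. One more step gives this property here. Take $\nu_0\le\nu$, and write $H^{RG}$ in block form, with index 0 for $\mathcal V_\Lambda(\nu_0)$ and index 1 for its complement in $\mathcal V_\Lambda(\nu)$. Define the usual Schur complement

$$H^{\rm eff}=H_{00}-H_{01}(H_{11}+E)^{-1}H_{10}. \tag{2.12}$$

**Corollary.** *Let $E\ge1/N^2$, let $\nu$ satisfy (2.10), and let $\nu_0=\lceil C'\gamma^{-1}(\sigma+\ln(1/\varepsilon))\rceil$. Then every level $E_k\le E$ satisfies*

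$$E_k\le E_k^{\rm eff}\le E_k+4\varepsilon E .$$

*For fixed $d,g,\gamma,\varepsilon$ and $N^2E$, the size of $H^{\rm eff}$ is bounded independently of $N$.*

*Proof.* The inverse of $H^{\rm eff}+E$ is a diagonal block of the inverse of $H^{RG}+E$. Interlacing gives $E_k^{\rm eff}\ge E_k^{RG}\ge E_k$.

Next, $\langle u|H^{\rm eff}+E|u\rangle$ is the minimum of $\langle\phi|H+E|\phi\rangle$ over all $\phi\in\mathcal V_\Lambda(\nu)$ with $\Pi_{\nu_0}\phi=u$. For a normalized $\psi\in\mathcal L_k$, take $\phi=\Pi_\nu\psi$ and $u=\Pi_{\nu_0}\psi$. By the preceding proof the minimum is at most $E_k+E+\varepsilon E$. Enlarging $C'$ if necessary, (2.9) gives $\|u\|^2\ge1-\varepsilon/2\ge1/(1+\varepsilon)$. By min–max,

$$E_k^{\rm eff}+E\le(1+\varepsilon)(E_k+E+\varepsilon E)\le E_k+E+4\varepsilon E .$$

The bound on the size is (2.6). ∎

## 3. The Correlation Between Blocks

We now prove Theorem 1. Assumption (2.3) bounds the probability that one block is excited. What we need is control of many blocks of different sizes being excited together. We obtain it by following these excitations in imaginary time.

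An operator is *inside* $X\subset\Lambda$ if it acts only on sites $y$ such that every site of $\Lambda$ within distance 1 of $y$ belongs to $X$. Such an operator commutes with every $h_x$ with $x\notin X$. Operators inside disjoint sets commute with each other. We write $\{A,A'\}=AA'+A'A$.

### 3.1 Smooth block boundaries

**Lemma 1.** *Let $\chi:\Lambda\to[0,1]$ vanish outside $X$, with $|\chi_x-\chi_y|\le1/r$ whenever $|x-y|=1$. Then $K=\sum_x\chi_x^2h_x$ satisfies*

$$\{H_X,K\}\ge-\frac{3^d-1}{r^2}\,H_X. \tag{3.1}$$

*Proof.* We have

$$\{H_X,K\}=\sum_{x,y\in X}(\chi_x^2+\chi_y^2)h_xh_y=2\Big(\sum_x\chi_xh_x\Big)^2+\sum_{\text{pairs in }X}(\chi_x-\chi_y)^2\{h_x,h_y\},$$

where the last sum is over unordered pairs. If $|x-y|\ge2$, the positive operators $h_x$ and $h_y$ commute, so their term is positive. If $|x-y|=1$, we use $\{h_x,h_y\}\ge-h_x^2-h_y^2\ge-h_x-h_y$. Each site has at most $3^d-1$ neighbours. ∎

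Let $W\ge0$ be inside $X$, and let $\kappa\ge0$. We say that $W$ has *cost $\kappa$ on $(X,t)$* if there is a continuous, piecewise differentiable family $F(s)$, $0\le s\le t$, of Hermitian operators inside $X$ such that

$$F(0)=\kappa,\qquad F(s)\ge\kappa,\qquad F(t)\ge\kappa+W,\qquad F'(s)\le\{H_X,F(s)\}. \tag{3.2}$$

The terms of $H-H_X$ are positive and commute with $F\ge0$, so $F'\le\{H,F\}$. Hence $e^{-sH}F(s)e^{-sH}$ is non-increasing, and

$$e^{-tH}We^{-tH}\le\kappa. \tag{3.3}$$

The advantage of (3.2) over (3.3) is that it behaves well under products.

**Lemma 2.**

*(i) A cost remains valid if $\kappa$, $X$ or $t$ is increased, or if $W$ is replaced by a smaller positive operator inside $X$. On a given $(X,t)$, costs add under linear combinations with positive coefficients.*

*(ii) If $W_i$ has cost $\kappa_i$ on $(X_i,t)$ and the $X_i$ are disjoint, then $\prod_iW_i$ has cost $\prod_i\kappa_i$ on $(\bigcup_iX_i,t)$.*

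*For the remaining statements, let $\chi$ be as in Lemma 1, with $\chi=1$ on a set $X_0$, and suppose that every $h_x$ with $\chi_x\neq0$ is inside $X$.*

*(iii) $K$ has cost $3^d/(2r^2)$ on $(X,r^2)$.*

*(iv) Let $W_\alpha$ have cost $\kappa_\alpha$ on $(X_\alpha,t)$, with $X_\alpha\subset X_0$. If $\sum_{\alpha:\,x\in X_\alpha}\kappa_\alpha\le\bar\kappa$ for every $x$, then $\sum_\alpha W_\alpha$ has cost $3^d\bar\kappa\,t/r^2$ on $(X,r^2+t)$.*

*Proof.* (i) To increase $\kappa$, add a constant to $F$. To increase $t$, start with an interval on which $F=\kappa$. Increasing $X$ adds to $H_X$ positive terms that commute with $F$. The other claims are immediate from (3.2).

(ii) Take $F=\prod_iF_i$. For $j\ne i$, the positive operator $F_j$ commutes with $F_i$, $F_i'$ and $H_{X_i}$. Therefore

$$F'\le\sum_i\{H_{X_i},F_i\}\prod_{j\ne i}F_j=\{H_{\cup X_i},F\}.$$

Moreover $F\ge\prod\kappa_i$, and $F(t)\ge\prod(\kappa_i+W_i)\ge\prod\kappa_i+\prod W_i$.

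(iii) Take $F(s)=3^d/(2r^2)+sK/r^2$. For $s\le r^2$, Lemma 1 gives $\{H_X,F\}\ge H_X/r^2\ge K/r^2=F'$.

(iv) Put $\kappa=3^d\bar\kappa t/r^2$. On $[0,r^2]$ use the family in (iii) multiplied by $2\bar\kappa t$. It runs from $\kappa$ to $\kappa+2\bar\kappa tK$. Continue, for $0\le s\le t$, with

$$F(r^2+s)=\big[\kappa+2\bar\kappa(t-s)K\big]+\sum_\alpha\big(F_\alpha(s)-\kappa_\alpha\big).$$

By Lemma 1, the anticommutator of $H_X$ with the square bracket is positive. Since $F_\alpha-\kappa_\alpha$ is positive and inside $X_\alpha$,

$$\sum_\alpha F_\alpha'\le\sum_\alpha\{H_X,F_\alpha-\kappa_\alpha\}+2\sum_\alpha\kappa_\alpha H_{X_\alpha}.$$

The last term is at most $2\bar\kappa H_{X_0}\le2\bar\kappa K$, which is cancelled by the derivative of the square bracket. Thus $F'\le\{H_X,F\}$. The other conditions in (3.2) are clear. ∎

The factor $t/r^2$ in (iv) is what drives the proof. Passing to a much larger scale reduces the cost of an isolated cluster, even after summing over its positions.

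### 3.2 The recursion over scales

We fix constants as follows:

$$\theta=\frac{81^{-d}}{32},\qquad \Gamma=(8/\theta)^{2^d},\qquad \delta=\frac1{12M^{2d}\Gamma^2},\qquad b=\frac{\gamma\delta\theta}{24\cdot3^d}. \tag{3.4}$$

Here $M$ is the least power of 2 with $M\ge2^{d+2}$ and $M^2\ge48\cdot9^d\,\Gamma$. All these constants except $b$ depend only on $d$.

Blocks of side $r_j=M^j\le N$ are said to have *level* $j$. Two blocks of the same level are adjacent if they contain sites at distance 1, and this defines connected sets of blocks. For a set $Y$ of level-$j$ blocks we use the following notation:

- $X(Y)$ is the set of sites within distance $r_j/2$ of these blocks. Different connected components of $Y$ have disjoint sets $X$.
- $\pi(Y)$ is the set of level-$(j+1)$ blocks that contain a block of $Y$.

For a connected set $Z$, put $w(Z)=\theta^{|Z|}(8/\theta)^{|\pi(Z)|}$.

**Lemma 3.** *The sum of $w(Z)$ over all connected sets $Z$ containing a given block is at most $\Gamma$.*

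*Proof.* Let $|Z|=z$. A walk around a spanning tree, started at the given block, covers $Z$ in $2(z-1)$ steps. So there are at most $9^{dz}$ such sets.

Cut the walk into at most $1+2z/M$ stretches, each with at most $M$ positions. A stretch meets at most $2^d$ blocks of the next level, so $|\pi(Z)|\le2^d+z/2$. Hence $w(Z)\le\Gamma(8\theta)^{z/2}=\Gamma\,(9^{-d}/2)^z$. The sum is at most $\Gamma\sum_{z\ge1}2^{-z}=\Gamma$. ∎

For a level-$j$ block $B$, let $\mathcal N^*_B$ be the sum of $Q_{B'}$ over the blocks $B'\subset B$ of levels $0,\dots,j$. Define

$$U_B=(1+b)^{\mathcal N_B^*}-1,\qquad U_Y=\prod_{B\in Y}U_B,\qquad Q_Y=\prod_{B\in Y}Q_B .$$

These are commuting positive operators. For $j\ge1$ we have $1+U_B=(1+bQ_B)\prod_{B'}(1+U_{B'})$, where $B'$ runs over the level-$(j-1)$ blocks in $B$. Since $Q_BU_{B'}=U_{B'}$, this becomes

$$U_B=b\,Q_B+(1+b)\sum_{Z:\ \pi(Z)=\{B\}}U_Z. \tag{3.5}$$

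**Lemma 4.** *If $Y$ is a nonempty connected set of level-$j$ blocks, then $U_Y$ has cost $\delta\theta^{|Y|}$ on $(X(Y),r_j^2)$.*

*Proof.* For $j=0$ we have $U_Y=0$. Let $j\ge1$, assume the claim at level $j-1$, and put $n=|Y|$. By (3.5),

$$U_Y=\sum_{Y_0\subset Y}\ \sum_{Z:\ \pi(Z)=Y\setminus Y_0}b^{|Y_0|}(1+b)^{n-|Y_0|}\,Q_{Y_0}U_Z, \tag{3.6}$$

where empty products equal 1.

Let $\chi$ equal 1 up to distance $r_j/8$ from the blocks of $Y$, and decrease linearly with the distance to 0 at $3r_j/8$. Since $8$ divides $r_j$, Lemma 2(iii) and (iv) apply with $X=X(Y)$ and $r=r_j/4$. The set $X_0$ on which $\chi=1$ contains $X(Z)$ for every $Z$ in (3.6).

We split (3.6) into three parts and show that each has cost $\delta\theta^n/3$ on $(X(Y),r_j^2)$.

*(a) The term with $Z=\emptyset$.* Choose any $B\in Y$. By (2.3), $b^nQ_Y\le b^nQ_B\le b^n\gamma^{-1}r_j^2K$. By Lemma 2(iii) the cost is $8\cdot3^db^n/\gamma$. This is at most $\delta\theta^n/3$, by (3.4) and $b\le\theta$.

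*(b) The terms with $Y_0=\emptyset$ and $Z$ connected.* Here $|\pi(Z)|=n$. By induction, such a term has cost $2^n\delta\theta^{|Z|}\le\delta\theta^nw(Z)$ on $(X(Z),r_{j-1}^2)$.

A given site lies in $X(Z)$ only if $Z$ contains the block of that site or an adjacent one, and there are at most $3^d$ such blocks. By Lemma 3 we may therefore take $\bar\kappa=3^d\Gamma\delta\theta^n$ in Lemma 2(iv). The sum of these terms has cost

$$3^d\bar\kappa\,\frac{16\,r_{j-1}^2}{r_j^2}=\frac{16\cdot9^d\,\Gamma}{M^2}\,\delta\theta^n\le\frac{\delta\theta^n}3 .$$

The time used is $r_j^2/16+r_{j-1}^2\le r_j^2$.

*(c) The remaining terms.* Now $Z$ has connected components $Z_1,\dots,Z_k$, with $k\ge1$ and $k+|Y_0|\ge2$. We use $Q_{Y_0}U_Z\le U_Z$, the induction hypothesis and Lemma 2(ii). Since $|Y_0|+\sum_i|\pi(Z_i)|\ge n$, the cost of the term is at most

$$2^nb^{|Y_0|}\prod_i\delta\theta^{|Z_i|}\le\Big(\frac\theta4\Big)^n\Big(\frac{8b}\theta\Big)^{|Y_0|}\prod_i\delta\,w(Z_i). \tag{3.7}$$

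Regard each block of $Y$ as an object of weight $8b/\theta\le\delta$. Regard each connected set $Z'$ with $\pi(Z')\subset Y$ as an object of weight $\delta w(Z')$. By Lemma 3, the total weight of all objects is at most $n\omega$, where $\omega=2M^d\Gamma\delta$. By (3.4), $\omega\le\frac12$ and $\omega^2=\delta/3$.

Different terms correspond to different sets of at least two objects. The sum of (3.7) is therefore at most

$$\Big(\frac\theta4\Big)^n\sum_{p\ge2}\frac{(n\omega)^p}{p!}\le\theta^n\omega^2\,\frac{n^2}2\Big(\frac{e^{1/2}}4\Big)^n\le\frac{\delta\theta^n}3 .$$

Adding (a), (b) and (c) completes the induction. ∎

### 3.3 Proof of Theorem 1

Let $n_j=(N/r_j)^d$ be the number of level-$j$ blocks, and let $\mathcal N_j$ be the sum of $\mathcal N_B^*$ over them. By Lemma 4 and Lemma 2(ii), $U_Y$ has cost $\theta^{|Y|}$ on $(\Lambda,r_j^2)$ for every nonempty $Y$, connected or not. Hence

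$$(1+b)^{\mathcal N_j}-1=\sum_{Y\ne\emptyset}U_Y$$

has cost $(1+\theta)^{n_j}-1$. A normalized $\psi\in\mathcal L(E)$ can be written as $e^{-r_j^2H}\phi$ with $\|\phi\|\le e^{r_j^2E}$. So (3.3) gives

$$\langle\psi|(1+b)^{\mathcal N_j}|\psi\rangle\le\exp\big(2r_j^2E+\theta n_j\big). \tag{3.8}$$

To compare $\mathcal N$ with $\mathcal N_j$, assign each dyadic block of side at most $r_j$ to the smallest block containing it whose side is a power of $M$. The latter is excited whenever the former is, and it receives fewer than $M^d$ blocks. There are at most $n_j$ blocks of side larger than $r_j$. Thus

$$\mathcal N\le M^d\mathcal N_j+n_j .$$

Define $c$ by $c\gamma=b/(2M^d)$. Then $c$ depends only on $d$, and we have $c\gamma M^d\le\ln(1+b)$ and $c\gamma+\theta\le1$. From (3.8),

$$\langle\psi|e^{c\gamma\mathcal N}|\psi\rangle\le\exp\big(2r_j^2E+n_j\big). \tag{3.9}$$

Finally let $\rho=N\sigma^{-1/d}$. By (2.7), $\rho\le N$ and $\rho^2E\le\sigma$. If $\rho\ge1$, choose $j$ with $r_j\le\rho<Mr_j$. Then $n_j\le M^d\sigma$, and (3.9) gives (2.8) with $C=M^d+2$. If $\rho<1$, then $\mathcal N\le N^d<\sigma$, and (2.8) holds directly. ∎

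## 4. The Interacting Tight-Binding Model

**Fermions.** Consider fermions with $f$ spin components and

$$H=\lambda\Big[\sum_{\langle xy\rangle,\alpha}J_{xy}\,(c_{x\alpha}-c_{y\alpha})^\dagger(c_{x\alpha}-c_{y\alpha})+\sum_xv_x\Big]. \tag{4.1}$$

The nearest-neighbour hoppings are arbitrary numbers in $[J_0,1]$, with $J_0>0$. The $v_x$ are arbitrary even operators on $x+\{0,1\}^d$ with $0\le v_x\le v$. The constant $\lambda=1/(2df+v)$ ensures (2.1).

For one particle with $J_{xy}=1$ and $v_x=0$, the bracket is the Hamiltonian of [4] with Free boundary conditions. Fixed and mixed conditions are obtained by adding number operators at the boundary. The repulsive Hubbard model is another special case.

Let $G_B$ be the Fock space of the constant orbital on $B$. This orbital is a combination of the constant orbitals of the children, so (2.2) holds with $g=2^f$. The first nonzero eigenvalue of the Laplacian on a free cube of side $\ell$ is $4\sin^2(\pi/2\ell)\ge4/\ell^2$. Hence (2.3) holds with $\gamma=\min(1,4\lambda J_0)$, and Theorem 2 applies at any fixed interaction strength.

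The retained states are explicit. They are the Slater determinants in the Haar basis for which at most $\nu$ blocks contain the support of an occupied wavelet. This basis does not depend on the disorder or on the interaction. We note three consequences.

- *Dilute gases.* Suppose that each $v_x$ conserves the particle number and vanishes when its sites hold at most one particle. Then the $n$-particle ground energy is $O(n^{1+2/d}/N^2)$. For $n\le(N/8)^d$, take $n$ disjoint cubes of side of order $N/n^{1/d}$, and put one particle in each, in the lowest state that vanishes on the outer layer of its cube. No interaction term contributes, and the kinetic energy has the stated order. For larger $n$, use $H\le N^d$. In any window $E=O(n^{1+2/d}/N^2)$ we have $\sigma=O(n)$, so all its levels are obtained within $\varepsilon/N^2$ at cost

$$2^{O(n)}\,(N/\varepsilon)^{O(1)}. \tag{4.2}$$

  This is polynomial up to $n=O(\log N)$, whereas the sector has dimension $\binom{fN^d}{n}$.

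- *No conservation law is needed.* For $f=1$ and $d\ge2$, take $v_x=O_x^\dagger O_x$ with $O_x=c_xc_{x+e_1}c_{x+e_2}+c_x-c_{x+e_1}$, whenever these sites lie in $\Lambda$. Particle number is not conserved. Slowly varying one-particle states still have mean energy $O(1/N^2)$, so the model is gapless. Theorem 2 gives its levels of order $1/N^2$ in polynomial time.

- *The exponent $d/(d+2)$ is optimal.* For $v_x=0$, the $k$ lowest orbitals have energies $O(k^{2/d}/N^2)$. Occupying arbitrary subsets of them gives $2^k$ levels below $O(k^{1+2/d}/N^2)$. For $E\le N^d$ and large $\sigma$, there are therefore $e^{\Omega(\sigma)}$ levels below $E$. Any method that reproduces them must keep at least that many states.

**Hard-core bosons and the ferromagnet.** Take spins $\frac12$, and replace the hopping term of (4.1) by $J_{xy}(1-S_{xy})$, where $S_{xy}$ exchanges two spins. Let $G_B$ be the space of fully symmetric states, which satisfies the inclusion in (2.2).

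Caputo, Liggett and Richthammer [20] proved that on any connected graph the interchange process has the same gap as the random walk. In particular, the gap of $\sum_{\langle xy\rangle}(1-S_{xy})$ above the symmetric states is at least the gap of the graph Laplacian. Thus (2.3) holds as before. Now $g=N^d+1$, so for $E=O(1/N^2)$ Theorem 2 gives the quasi-polynomial cost $N^{O(\log(N/\varepsilon))}$.

If the number $n$ of flipped spins is conserved, we keep only block states with at most $n$ of them. Each $G_B$ contains one state for each number of flipped spins. A tree with $p$ maximal unexcited blocks therefore carries at most $\binom{n+p}{p}\le2^{n+p}$ states, and (2.6) is replaced by $2^n\,4^{2^d\nu+1}$. Under the assumptions made above for dilute gases the same trial state applies, and we recover (4.2) for bosons.

## 5. Conclusions and Prospectives

We have shown that a Kadanoff block method, built from isolated blocks alone, solves the low-lying spectrum of interacting systems that obey the $1/\ell^2$ gap law with bounded block degeneracy. The result holds in every dimension and with disorder. The error is bounded rigorously and can be made smaller than any power of $1/N$ at polynomial cost. For a fixed window and a fixed relative accuracy, the final Hamiltonian (2.12) has a size independent of $N$. This extends the scaling laws that [4] found numerically for one particle to the many-body setting proposed there.

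The result has three limitations. First, the constants in (3.4) are very poor, so the degree of the polynomial is large, and we make no claim about practical performance. Second, for a single particle (2.10) gives no saving over direct diagonalization, and the methods of [4–6] remain preferable. The gain lies in the many-body problem. Third, the gap law is essential to our bound. Since the dependence on $\gamma$ in (2.10) is explicit, logarithmic corrections to that law still give a quasi-polynomial cost. A gap $\ell^{-z}$ with $z>2$ does not.

Two questions remain open. One is whether a polynomial method exists for $z>2$, where imaginary-time evolution would have to be controlled on times longer than $\ell^2$. The other is whether the intermediate spaces, and not only the final one, can be made subpolynomial in $N$ by adapting them to the Hamiltonian.
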